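# Equivalence of count-distinct queries with comparisons and negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study database queries that count the distinct values satisfying a condition built from joins, unions, negated atoms, constants and order comparisons. We prove that equivalence of such queries is decidable, and that the same holds for queries that compute averages. Both questions were left open by Cohen, Nutt and Sagiv.

The result comes from a theorem about sums guarded by Boolean combinations of existential formulas. If such a sum is nonzero on some database, then it is nonzero on a database with almost quadratically many elements. This bound is optimal up to a logarithmic factor. The associated decision problem is coNEXP-complete, and one more quantifier alternation makes it undecidable. We combine our method with the symbolic inputs of Bojańczyk and Klin to decide equivalence for a class of queries that output nested multisets.

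## 1 Introduction

Two aggregate queries may agree on every database even though they aggregate different data. Writing cntd for SQL's `COUNT(DISTINCT …)`, consider

$$q_1(\mathrm{cntd}(y)) \leftarrow R(y),\,R(z),\,z<y \qquad\qquad q_2(\mathrm{cntd}(y)) \leftarrow R(y),\,R(z),\,z>y .$$

The first query counts the elements of $R$ other than the least one, and the second counts those other than the greatest one. The counted sets differ, but the counts never do. Our subject is the problem of recognising such coincidences.

Cohen, Nutt and Sagiv [8] studied this problem for disjunctive queries with negated atoms, constants and comparisons. They proved that equivalence is decidable for count, sum, max and several other aggregation functions. For count-distinct and average they decided only *bounded* equivalence, which is agreement on all databases with at most a given number of elements. They left the unbounded problem open.

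Count-distinct is difficult because it mixes two semantics: above, $y$ is counted, while $z$ only has to exist. Each counted value has its own witnesses, so the number of relevant elements grows with the database. Contributions of distant values can also cancel, as they do in $q_1-q_2$.

Our method resembles that of Bojańczyk and Klin [1], who decide equivalence of first-order interpretations on unordered trees of bounded height. They remove quantifiers by setting aside enough witnesses. They then run the interpretation on a *symbolic input*, whose edges have indeterminate multiplicities, and compare the polynomials in the output. Neither step applies here as it stands. No bounded set of witnesses serves all counted values, and an element of an ordered database has no indistinguishable copies.

We also use a symbolic input, but allow only the multiplicities 0 and 1, and we set witnesses aside separately for each counted value. The resulting polynomial has unbounded degree. However, when expanded around the full database, it has few monomials. The polynomial of a minimal counterexample has all possible monomials, and so minimal counterexamples are small.

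We obtain the following results.

1. In Sections 2–3 we introduce *counting terms*, which are sums guarded by Boolean combinations of existential formulas. We prove that a term with parameters bounded by $\ell$ that is nonzero somewhere is nonzero on a database with $O(\ell^2\log \ell)$ elements. This is the main technical result.
2. In Section 4 we deduce that equivalence is decidable for count-distinct and average queries, also in the presence of keys and other universal constraints. We determine the complexity for counting terms, and show that larger classes of guards lead to undecidability.
3. In Section 5 we decide equivalence for a class of queries with nested multiset outputs, over tables with duplicate rows. Here we use both kinds of symbolic input, ours and that of [1].

**Context.** When duplicates are kept, equivalence of conjunctive queries amounts to isomorphism [3]. Containment of their unions is undecidable [12], so equivalence cannot be approached through containment. Conjunctive aggregate queries with comparisons are studied in [9], with partial results for count-distinct. In the absence of comparisons and negation, Chen and Mengel [4] characterise the conjunctive queries that always have the same number of answers, and they treat unions by inclusion–exclusion. Queries that mix set and bag semantics were studied by Cohen [6] and Chirkova [5], and small counterexamples for them are the topic of recent work of Cohen [7]. To our knowledge, no earlier result decides equivalence when counted and existential variables occur together with arbitrary comparisons, unions and negation.

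Nested conjunctive queries were studied by Levy and Suciu [13] and DeHaan [10]. Section 5 is incomparable with these papers, since it allows comparisons, unions and outer negation, but no nested sets.

Three ingredients of Section 3 have well-known relatives. Our witnesses resemble the cruxes of Sankaran, Adsul and Chakraborty [16]. The recursion in Lemma 3.6 follows the decision trees used in switching lemmas [11]. Counting monomials to find a nonzero value near a given point is standard in sparse interpolation [15].

## 2 Counting terms

Fix a domain $\mathbb D$, which is either $\mathbb Z$ or $\mathbb Q$. A *database* $D$ consists of a finite subset of $\mathbb D$, called its *universe*, and a finite set of *facts* $R(a_1,\dots,a_p)$ over this universe. For a subset $S$ of the universe, $D[S]$ is the database with universe $S$ that keeps the facts whose arguments all lie in $S$.

Formulas are first-order. Their atoms use the relation names, $=$ and $<$, and the arguments are variables or constants from $\mathbb D$. Quantifiers range over the universe. Whenever a formula is evaluated, the universe is assumed to contain its constants. We write $[\varphi]$ for the truth value of $\varphi$, viewed as 0 or 1.

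**Definition 2.1.** A *guard* is a Boolean combination of formulas $\exists \bar z\,\alpha$, where $\alpha$ is quantifier-free and $\bar z$ may be empty. A *counting term* is an expression

$$t(\bar x)\;=\;\sum_{i=1}^{c}\ \sum_{\bar y_i}\ [\varphi_i(\bar x,\bar y_i)]\cdot p_i(\bar x,\bar y_i),$$

where each $\varphi_i$ is a guard, and each $p_i$ is built from variables and integers using $+$, $-$ and $\times$. The variables $\bar y_i$ range over the universe.

The value of $t$ in a database $D$, at a tuple $\bar a$ from its universe, is denoted by $t(D,\bar a)$. The term *vanishes* if this value is always zero. Counting terms are closed under sums, differences and products: to multiply two terms, rename their bound variables apart and expand. In particular, two terms are equivalent exactly when a third one vanishes.

**Example 2.2.** The query $q_1$ from the introduction computes $\sum_y[\exists z\,(R(y)\wedge R(z)\wedge z<y)]$. More generally, take any query over duplicate-free tables that preserves duplicates for some variables and removes them for others. The multiplicity of an answer to it is a counting term.

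**Example 2.3.** Take the left outer join of $R(x,y)$ and $S(y,z)$, and project it to $x$, keeping duplicates. The multiplicity of $x$ is

$$\sum_{y,z}[R(x,y)\wedge S(y,z)]\;+\;\sum_y[R(x,y)\wedge\neg\exists z\,S(y,z)].$$

**Example 2.4.** Keys, functional dependencies and denial constraints are universal sentences, and hence guards. If $\psi$ is a universal sentence, then $t$ is zero on all models of $\psi$ if and only if $[\psi]\cdot t$ vanishes.

## 3 Small counterexamples

We say that a counting term has *parameters bounded by* $\ell$ if each of the following numbers is at most $\ell$:

- the number $c$ of summands;
- for each summand, the number of summation variables plus the total number of quantified variables in its guard;
- the number of free variables plus the number of constants in the guards.

**Theorem 3.1.** *Let $t$ be a counting term with parameters bounded by $\ell\ge 2$. If $t(D,\bar a)\ne0$, then $t(D[S],\bar a)\neq 0$ for some set $S$ that contains $\bar a$ and the constants, and has at most $36\,\ell^2\ln(3\ell)$ elements.*

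The number of variables alone would not suffice as a bound, and only the logarithm can be improved.

**Example 3.2.** Let $\mathbb D=\mathbb Q$ and $k\ge2$. Consider the term

$$\sum_{y_1,\dots,y_k}\Big[\bigwedge_{i=1}^k(y_i=0\vee y_i=1)\ \wedge\ \neg\exists z_1\dots z_k\bigvee_{i=1}^k\big(y_i=1\wedge i<z_1<\dots<z_k<i+1\big)\Big]\cdot\prod_{i=1}^k(1-2y_i).$$

Let $e_i$ be 1 if the universe has fewer than $k$ elements in the interval $(i,i+1)$, and 0 otherwise. The value of the term is $\prod_i(1-e_i)$. Its parameters are bounded by $\ell=2k$, and it is zero on all databases with fewer than $\ell^2/4$ elements.

### 3.1 Witnesses

The proof of Theorem 3.1 uses only one property of guards, which we now isolate.

**Definition 3.3.** Let $U$ be a finite set and let $f:2^U\to\mathbb Q$. A *witness* for $S\subseteq U$ is a set $W\subseteq S$ such that

$$f(S')=f(S)\qquad\text{whenever } W\subseteq S'\subseteq S.$$

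The function *has witnesses of size $s$* if every $S\subseteq U$ has a witness with at most $s$ elements.

Multiplying a function by a number preserves this property. If two functions have witnesses of sizes $s$ and $s'$, then their product has witnesses of size $s+s'$, obtained by taking unions.

**Lemma 3.4.** *Let $\varphi$ be a guard with $r$ quantified variables in total. Let the universe of $D$ be a disjoint union $C\cup U$, where $C$ contains the constants of $\varphi$. Let $\bar b$ be a tuple with at most $k$ entries outside $C$. Then the following function on subsets $S\subseteq U$ has witnesses of size $k+r$:*

$$f(S)=\big[\,\bar b\text{ lies in }C\cup S\ \text{ and }\ D[C\cup S]\models\varphi(\bar b)\,\big].$$

*Proof.* If $\bar b$ does not lie in $C\cup S$, then the empty set is a witness for $S$. Otherwise, for each existential constituent of $\varphi$ that is true in $D[C\cup S]$, choose values of its quantified variables that make it true. Let $W$ consist of these values and the entries of $\bar b$, with the elements of $C$ removed. If $W\subseteq S'\subseteq S$, then the true constituents stay true in $D[C\cup S']$. The false ones stay false, because existential formulas are preserved under extensions. ∎

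A sum of many such functions need not have small witnesses. Nevertheless, it cannot be concentrated on one large set.

**Lemma 3.5.** *Let $g:2^U\to\mathbb Q$ be a sum of $N$ functions, each having witnesses of size $s\geq1$. Suppose that $g(U)\neq0$, and that $g(S)=0$ for every proper subset $S$ of $U$. Then*

$$|U|\le 4s\ln(3N).$$

We first derive the theorem from this lemma, and prove the lemma in Section 3.2.

*Proof of Theorem 3.1.* Let $C$ consist of the constants and the entries of $\bar a$. Choose an inclusion-minimal set $U$, disjoint from $C$, such that $t(D[C\cup U],\bar a)\ne0$. Put $m=|C\cup U|$. We may assume that $m\ge3$, since otherwise there is nothing to prove. The function

$$g(S)=t(D[C\cup S],\bar a)\qquad(S\subseteq U)$$

is nonzero at $U$ and zero at every proper subset.

For every summand $i$ of $t$, and every valuation $\bar b$ of $\bar y_i$ in $C\cup U$, take the function from Lemma 3.4 for $\varphi_i(\bar a,\bar b)$ and multiply it by the number $p_i(\bar a,\bar b)$. There are at most $\ell m^\ell$ of these functions, they have witnesses of size $\ell$, and their sum is $g$. Lemma 3.5 gives

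$$m\ \le\ \ell+4\ell\ln(3\ell m^\ell)\ \le\ 9\ell^2\ln m,$$

where the last step uses $\ln m\ge1$ and $\ln(3\ell)\le\ell$.

Write $A=9\ell^2$. By concavity of the logarithm, $\ln m\le\ln(2A)+\frac m{2A}-1$. Substituting this into $m\le A\ln m$ gives

$$m\le 2A(\ln(2A)-1)\le 2A\ln A=36\,\ell^2\ln(3\ell).\qquad∎$$

### 3.2 Symbolic databases

To prove Lemma 3.5, we make the presence of each element symbolic. Element $a\in U$ receives the multiplicity $1-u_a$, where $u_a$ is an indeterminate. Thus $u_a=0$ keeps the element and $u_a=1$ deletes it.

For a function $f:2^U\to\mathbb Q$, let $P_f$ be the unique multilinear polynomial in these indeterminates whose value at each point $u\in\{0,1\}^U$ is

$$P_f(u)=f(\{a\in U: u_a=0\}).$$

The map $f\mapsto P_f$ is linear.

We measure a polynomial by counting its monomials, with a discount for high degree. Fix $s\ge1$, put $\varepsilon=1/(3s)$, and define

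$$\|P\|=\sum_{\mu}\varepsilon^{\deg\mu},$$

where $\mu$ ranges over the monomials that have a nonzero coefficient in $P$. The values of the coefficients are ignored. Every monomial of a sum comes from one of the summands, and every monomial of a product is a product of monomials of the factors. Hence

$$\|P+Q\|\le\|P\|+\|Q\|\qquad\text{and}\qquad\|PQ\|\le\|P\|\cdot\|Q\|.$$

The next lemma plays the role of quantifier elimination. Its bound does not depend on $U$.

**Lemma 3.6.** *If $f:2^U\to\mathbb Q$ has witnesses of size $s$, then $\|P_f\|\le3$.*

*Proof.* We use induction on $|U|$. Let $\{a_1,\dots,a_k\}$, with $k\le s$, be a witness for $U$. If $k=0$, then $f$ is constant and $\|P_f\|\le1$. This covers the case of empty $U$.

Otherwise, for $i=1,\dots,k$ define

$$U_i=U\setminus\{a_1,\dots,a_i\}\qquad\text{and}\qquad f_i(S)=f(S\cup\{a_1,\dots,a_{i-1}\})\quad\text{for }S\subseteq U_i.$$

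If $W$ is a witness for $S\cup\{a_1,\dots,a_{i-1}\}$ with respect to $f$, then $W\cap U_i$ is a witness for $S$ with respect to $f_i$. So $f_i$ has witnesses of size $s$, and by induction $\|P_{f_i}\|\le3$.

We claim that

$$P_f\;=\;f(U)\prod_{j=1}^k(1-u_{a_j})\;+\;\sum_{i=1}^k u_{a_i}\prod_{j<i}(1-u_{a_j})\cdot P_{f_i}.$$

Both sides are multilinear, so it is enough to compare them at points of $\{0,1\}^U$. If no $a_j$ is deleted, then the remaining set contains the witness, and both sides equal $f(U)$. If $a_i$ is the first deleted element of the witness, then only the $i$-th term of the sum survives, and it has the right value by the definition of $f_i$. This proves the claim.

It follows that

$$\|P_f\|\ \le\ (1+\varepsilon)^k+3\sum_{i=1}^k\varepsilon(1+\varepsilon)^{i-1}\ =\ 4(1+\varepsilon)^k-3.$$

Since $(1+\varepsilon)^k\le e^{1/3}<3/2$, the right side is at most 3. ∎

*Proof of Lemma 3.5.* The assumption on the values of $g$ says that

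$$P_g=g(U)\prod_{a\in U}(1-u_a).$$

Every multilinear monomial occurs in this polynomial, and so $\|P_g\|=(1+\varepsilon)^{|U|}$. On the other hand, Lemma 3.6 and subadditivity give $\|P_g\|\le3N$. The bound follows, because

$$\ln(1+\varepsilon)\ \ge\ \frac{\varepsilon}{1+\varepsilon}\ =\ \frac1{3s+1}\ \ge\ \frac1{4s}.\qquad∎$$

## 4 Deciding equivalence for aggregate queries

An *aggregate query* has the form

$$q(\bar x,\gamma(\bar y))\ \leftarrow\ \varphi_1(\bar x,\bar y,\bar z_1)\vee\dots\vee\varphi_c(\bar x,\bar y,\bar z_c),$$

where the formulas $\varphi_i$ are quantifier-free. The *group* of a tuple $\bar a$ is the multiset that contains $\bar b$ once for every $i$ and every $\bar d$ such that $\varphi_i(\bar a,\bar b,\bar d)$ holds. For every $\bar a$ with a nonempty group, the query returns $\bar a$ together with the result of applying $\gamma$ to that group.

We allow the aggregation functions count, sum, avg, min and max. We also allow cntd, sumd and avgd, which are count, sum and avg applied after removing duplicates. Except for count and cntd, the tuple $\bar y$ is a single variable.

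The queries of [8] are those in which every $\varphi_i$ is a safe conjunction of literals. Safety means that the answer depends only on the facts, so our explicit universe makes no difference for them. The following theorem therefore settles the two open cases of [8].

**Theorem 4.1.** *Over both $\mathbb Z$ and $\mathbb Q$, the problem below is decidable, and belongs to coNEXP.*

> **Instance.** Two aggregate queries, possibly with different aggregation functions, and a universal sentence $\psi$.
>
> **Question.** Do the queries return the same answer on every database that satisfies $\psi$?

The proof is a reduction to the corresponding problem for counting terms, which we solve first.

### 4.1 Vanishing of counting terms

**Theorem 4.2.** *Over both $\mathbb Z$ and $\mathbb Q$, deciding whether a counting term vanishes is coNEXP-complete.*

*Proof.* Let $t$ be a term of size $d$ that does not vanish. By Theorem 3.1, it is nonzero on a database with $m$ elements, where $m$ is polynomial in $d$. We show that these elements can be chosen to have polynomially many bits.

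The constants of the guards cut $\mathbb D$ into open intervals, which we call *gaps*. A finite gap lies between two integer constants, so its elements are short. Consider moving the elements in infinite gaps, preserving their gaps and their order, and carrying along the facts and the tuple $\bar a$. This changes the truth value of no guard. The value of $t$ is therefore a polynomial in the positions of these elements. This polynomial has degree at most $d$, and it is nonzero.

In each infinite gap choose $m$ blocks of $d+1$ short numbers, with each block lying entirely below the next one. Let the $i$-th element of the gap range over the $i$-th block. A nonzero polynomial of degree at most $d$ is nonzero somewhere on such a grid. This gives a counterexample with short elements.

A nondeterministic algorithm can now guess the elements, the tuple $\bar a$ and the at most exponentially many facts. It then evaluates $t$ in exponential time.

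For the lower bound, let $\alpha$ be quantifier-free, without order or constants. The term $\sum_{\bar y}[\forall\bar z\,\alpha]$ vanishes if and only if $\exists\bar y\,\forall\bar z\,\alpha$ has no finite model. Relational sentences of this form have the finite model property, and their satisfiability problem is NEXP-complete [14]. ∎

### 4.2 Reduction to Theorem 4.2

Given an aggregate query, put $\theta(\bar x,\bar y)=\bigvee_i\exists\bar z_i\,\varphi_i$. The following are counting terms with free variables $\bar x$, after distributing existential quantifiers over disjunctions:

$$\begin{aligned}
\mathit{count}&=\sum_i\sum_{\bar y,\bar z_i}[\varphi_i], &\qquad \mathit{cntd}&=\sum_{\bar y}[\theta],\\
\mathit{sum}&=\sum_i\sum_{y,\bar z_i}[\varphi_i]\cdot y, & \mathit{sumd}&=\sum_y[\theta]\cdot y,\\
\mathit{nonempty}&=[\exists\bar y\,\theta], & \mathit{max}&=\sum_y\big[\theta(\bar x,y)\wedge\neg\exists y'(\theta(\bar x,y')\wedge y'>y)\big]\cdot y.
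\end{aligned}$$

The term for min is symmetric to the one for max.

On a nonempty group, each of our aggregation functions is thus a quotient $n/d$ of counting terms. The denominator is $\mathit{count}$ for avg, $\mathit{cntd}$ for avgd, and $1$ in the other cases. In particular, it is nonzero.

Use primes for the terms of the second query. The two queries agree on all models of $\psi$ if and only if both of the terms

$$[\psi]\cdot(\mathit{nonempty}-\mathit{nonempty}')\qquad\text{and}\qquad[\psi]\cdot\mathit{nonempty}\cdot(n\,d'-n'\,d)$$

vanish. These terms have polynomial size, so Theorem 4.2 implies Theorem 4.1. ∎

For plain averages, the essential step is the cross-multiplication. The full strength of Lemma 3.5 is needed for the functions that remove duplicates.

### 4.3 Connections with set semantics and containment

Three natural extensions of Theorem 4.2 are undecidable. For the first two, recall that it is undecidable whether a relational sentence $\chi=\forall\bar y\,\exists\bar z\,\alpha$ has a nonempty finite model [2].

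First, guards cannot have a quantifier alternation. For a fresh variable $x$, the sum $\sum_x[\chi]$ vanishes exactly when $\chi$ has no such model. The same sum can be written as $\sum_x 1-\sum_x[\neg\chi]$, so the prefix $\exists^*\forall^*$ is no better than $\forall^*\exists^*$.

Second, counting cannot be replaced by existential quantification. The sentences $\exists x\,(x=x)$ and $\exists x\,\exists\bar y\,\forall\bar z\,\neg\alpha$ are projections of guards, and they are equivalent exactly when $\chi$ has no such model. Thus, for projections of guards, equivalence is decidable if duplicates are kept and undecidable if they are removed.

Third, one cannot ask whether $t\ge0$ always holds, since this includes containment of unions of conjunctive queries with duplicates [12].

## 5 Applications to nested multisets

An SQL query may group by a column that it does not output. Its result is then a multiset of groups, and two queries can agree through a matching of groups that depends on the database. We now treat such queries, with multisets nested to any depth.

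A *bag database* is a database together with a positive integer multiplicity for each fact. Guards ignore the multiplicities. A *value* is an element of $\mathbb D$, a tuple of values, or a finite multiset of values. An *expression* is a variable, a constant, a tuple of expressions, or a finite multiset union of *comprehensions*

$$\{\!\{\,e\ \mid\ \bar y:\ A_1,\dots,A_q\ ;\ \varphi\,\}\!\}.$$

Here the *head* $e$ is an expression, the $A_i$ are relational atoms, $q\ge0$, and $\varphi$ is a guard. The comprehension ranges over the valuations of $\bar y$ in the universe under which all $A_i$ are facts and $\varphi$ holds. Each valuation contributes the value of $e$, repeated as many times as the product of the multiplicities of these facts.

A comprehension is *plain* if its guard is quantifier-free and every variable of $\bar y$ occurs in some $A_i$. A *nested query* is a union of comprehensions without free variables, in whose heads all comprehensions are plain.

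**Example 5.1.** The following nested query outputs one multiset of order amounts for each customer who has an order and no complaint. It does not output the customer.

$$\{\!\{\ \{\!\{\,y\mid y:\mathit{Order}(x,y)\,;\,\mathit{true}\,\}\!\}\ \mid\ x:\ ;\ \exists y\,\mathit{Order}(x,y)\wedge\neg\exists z\,\mathit{Complaint}(x,z)\ \}\!\}$$

**Theorem 5.2.** *Over both $\mathbb Z$ and $\mathbb Q$, the problem below is decidable.*

> **Instance.** Two nested queries $Q$ and $Q'$.
>
> **Question.** Do they have the same value on every bag database?

We first remove the multiplicities by making them symbolic, and then bound the universe using Lemma 3.5. Throughout the proof, $\ell$ is the total size of the two queries and $C$ is the set of their constants.

### 5.1 Symbolic values

Fix a database $D$, and take one indeterminate for each of its facts. A *symbolic value* is an element of $\mathbb D$, a tuple of symbolic values, or a finite multiset of pairs $(\mu,\rho)$, where $\mu$ is a monomial and $\rho$ is a symbolic value. These are the symbolic trees of [1], with polynomials split into monomials.

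Expressions can be evaluated symbolically. Each valuation in a comprehension contributes one pair, consisting of the product of the indeterminates of $A_1,\dots,A_q$ and the symbolic value of the head. Write $Q\langle D\rangle$ for the symbolic value of $Q$.

Given multiplicities $\pi$, we turn a symbolic value $\sigma$ into a value $\sigma(\pi)$ by recursively replacing each pair $(\mu,\rho)$ with $\mu(\pi)$ copies of $\rho(\pi)$. By induction on expressions, $Q\langle D\rangle(\pi)$ is the value of $Q$ on the corresponding bag database.

The next lemma is from [1, Section 5.3]. We include a proof in our notation.

**Lemma 5.3.** *If $\sigma\neq\tau$ are symbolic values, then $\sigma(\pi)\ne\tau(\pi)$ for some positive multiplicities $\pi$.*

*Proof.* Given a multiset that occurs in $\sigma$ or $\tau$, and a symbolic value $\rho$, call the sum of the monomials paired with $\rho$ in this multiset the *coefficient* of $\rho$. Only finitely many polynomials arise in this way, including possibly zero. Choose positive integers $\pi$ at which these polynomials take pairwise distinct values.

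We show by induction on height that distinct subvalues of $\sigma$ and $\tau$ stay distinct after substitution. The only nontrivial case is that of two distinct multisets. Some $\rho$ has different coefficients in them. By induction, no other value occurring in their pairs is mapped to $\rho(\pi)$. Hence $\rho(\pi)$ has different multiplicities in the two results. ∎

It follows that $Q$ and $Q'$ are equivalent if and only if $Q\langle D\rangle=Q'\langle D\rangle$ for every database $D$.

### 5.2 Restricting symbolic values

For a set $S$ of elements, let $\sigma|S$ be obtained from $\sigma$ by deleting, at all depths, the pairs whose monomial mentions an element outside $C\cup S$. Then

$$(\sigma|S)|S'=\sigma|(S\cap S').$$

Consider a head $e$ in $Q$ or $Q'$, with its free variables valued in $C\cup S$. If its symbolic value in $D$ is $\sigma$, then

$$\text{the symbolic value of } e \text{ in } D[C\cup S] \text{ is } \sigma|S.\tag{1}$$

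This follows by induction on $e$. In a plain comprehension every bound variable occurs in an atom, so a valuation lies in $C\cup S$ exactly when its monomial survives the restriction. The guard is quantifier-free, so its truth value does not change.

Put $L=\ell^{\ell+1}$. Call a symbolic value *thin* if its height is at most $\ell$, each monomial in it mentions at most $\ell$ elements, and each monomial occurs in at most $L$ pairs of any one multiset, counted with repetitions.

Restrictions of thin values are thin. The values of heads are thin as well. Indeed, a union has at most $\ell$ comprehensions, and in a plain comprehension, a valuation with monomial $\mu$ is determined by assigning one of the at most $\ell$ facts of $\mu$ to each of the at most $\ell$ atoms.

**Lemma 5.4.** *There is a number $s$, computable from $\ell$, such that for all thin $\sigma$ and $\tau$, the function $S\mapsto[\,\sigma|S=\tau|S\,]$ has witnesses of size $s$.*

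*Proof.* Say that $W$ *separates* two symbolic values if their restrictions to $W$ differ. In this case every superset of $W$ separates them too. Define $s_0=0$ and $s_{h+1}=\ell+2Ls_h$. We show that distinct thin values of height at most $h$ are separated by a set with at most $s_h$ elements.

The empty set separates distinct elements of $\mathbb D$, values of different kinds, and tuples of different lengths. For two tuples of the same length, apply induction to a coordinate where they differ.

For two multisets, choose a pair $(\mu,\rho)$ that has different multiplicities in them. At most $2L$ other values are paired with $\mu$ in either multiset. By induction, choose for each of them a small set that separates it from $\rho$. Let $W$ be the union of these sets and the set of elements mentioned in $\mu$. In each of the two multisets, the multiplicity of $(\mu,\rho|W)$ after restriction equals the multiplicity of $(\mu,\rho)$ before it. So $W$ separates the multisets.

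Now take $s=s_\ell$. If $\sigma|S=\tau|S$, then the same holds for all subsets of $S$, and the empty set is a witness. Otherwise, some $W$ with at most $s$ elements separates $\sigma|S$ from $\tau|S$, and $W\cap S$ is a witness. ∎

*Proof of Theorem 5.2.* Suppose that $Q\langle D\rangle\ne Q'\langle D\rangle$, and choose such a $D$ with the least number $m$ of elements. We bound $m$, assuming that $m\ge1$. Write the universe as a disjoint union $C\cup U$.

Choose a pair $(\mu,\rho)$ that has different multiplicities in $Q\langle D\rangle$ and $Q'\langle D\rangle$. The value $\rho$ is the value of a head, so it is thin. For $S\subseteq U$, let $g(S)$ be the multiplicity of $(\mu,\rho|S)$ in $Q\langle D[C\cup S]\rangle$, minus its multiplicity in $Q'\langle D[C\cup S]\rangle$. Then $g(U)\ne0$. By minimality of $D$, the function $g$ is zero on all proper subsets of $U$.

Consider an outermost comprehension of either query, with guard $\varphi$, and a valuation $\bar b$ in $D$ under which its atoms are facts with monomial $\mu$. Let $\rho_{\bar b}$ be the symbolic value of its head in $D$. By (1), this comprehension and valuation contribute

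$$\pm\,\big[\,\bar b\text{ lies in }C\cup S\text{ and }D[C\cup S]\models\varphi(\bar b)\,\big]\cdot\big[\,\rho_{\bar b}|S=\rho|S\,\big]$$

to $g(S)$, and $g$ is the sum of these contributions. There are at most $\ell m^\ell$ of them. By Lemmas 3.4 and 5.4, each has witnesses of size $\ell+s$. Lemma 3.5 gives

$$m\le\ell+4(\ell+s)\ln(3\ell m^\ell),$$

which bounds $m$ by a computable function of $\ell$.

Equality of the two symbolic values is unaffected by order-preserving renamings of elements that fix the constants. Up to such renamings there are finitely many databases within the bound, and they can be listed effectively. The algorithm compares $Q\langle D\rangle$ with $Q'\langle D\rangle$ on each of them. ∎

Unlike Theorem 4.1, this result relies on facts having arbitrary multiplicities, and it allows duplicates to be removed only at the outermost level. We do not know whether these two restrictions can be lifted.

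## References

1. M. Bojańczyk and B. Klin. Polyregular functions on unordered trees of bounded height. *Proc. ACM Program. Lang.* 8 (POPL), 2024.
2. E. Börger, E. Grädel and Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
3. S. Chaudhuri and M. Y. Vardi. Optimization of real conjunctive queries. *PODS*, 1993.
4. H. Chen and S. Mengel. Counting answers to existential positive queries: a complexity classification. *PODS*, 2016.
5. R. Chirkova. Combined-semantics equivalence of conjunctive queries: decidability and tractability results. *J. Comput. Syst. Sci.* 82, 2016.
6. S. Cohen. Equivalence of queries combining set and bag-set semantics. *PODS*, 2006.
7. S. Cohen. Few rows tell them apart: equivalence of queries mixing set and bag semantics. arXiv:2609.09978, 2026.
8. S. Cohen, W. Nutt and Y. Sagiv. Equivalences among aggregate queries with negation. *PODS*, 2001. Journal version in *ACM Trans. Comput. Log.* 6(2), 2005.
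9. S. Cohen, W. Nutt and Y. Sagiv. Deciding equivalences among conjunctive aggregate queries. *J. ACM* 54(2), 2007.
10. D. DeHaan. Equivalence of nested queries with mixed semantics. *PODS*, 2009.
11. J. Håstad. Almost optimal lower bounds for small depth circuits. *STOC*, 1986.
12. Y. E. Ioannidis and R. Ramakrishnan. Containment of conjunctive queries: beyond relations as sets. *ACM Trans. Database Syst.* 20(3), 1995.
13. A. Y. Levy and D. Suciu. Deciding containment for queries with complex objects. *PODS*, 1997.
14. H. R. Lewis. Complexity results for classes of quantificational formulas. *J. Comput. Syst. Sci.* 21(3), 1980.
15. R. M. Roth and G. M. Benedek. Interpolation and approximation of sparse multivariate polynomials over GF(2). *SIAM J. Comput.* 20(2), 1991.
16. A. Sankaran, B. Adsul and S. Chakraborty. A generalization of the Łoś–Tarski preservation theorem. *Ann. Pure Appl. Logic* 167(3), 2016.
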